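\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{{2^\ast}}
\DeclareMathOperator{\dv}{div}

\title{A Direct Proof of Scattering for a Semi-linear\\ Energy Critical Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of R. Shen's theorems on the equation
\[
 \partial_t^2 u - \Delta u = \pm \phi(x) |u|^{4/(d-2)} u, \qquad (x,t)\in \Rm^d \times \Rm,\quad 3\le d\le 5,
\]
whose coefficient $\phi$ vanishes at infinity: scattering for all finite energy data in the defocusing case, and the dichotomy between scattering and blow-up below the ground state in the focusing case. The main point is that the classical dilation identity on a light cone remains coercive for the focusing equation, all the way up to the ground state energy. This follows from the sharp Sobolev inequality by stretching the variable $\log|x|$. The proof uses no profile decomposition, no stability theory, no critical element and no large data theorem for $\phi\equiv1$. In fact it reproves the theorem of Kenig and Merle along the way.
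\end{abstract}

\section{Introduction}

Fix $3\le d\le 5$ and put $\ts=\frac{2d}{d-2}$, $p_c=\ts-1$. The subject of this paper is the Cauchy problem
\[
 \left\{\begin{array}{ll} \partial_t^2 u - \Delta u = \zeta \phi(x) |u|^{p_c -1} u, & (x,t)\in \Rm^d \times \Rm;\\
  (u,\partial_t u)|_{t=0} = (u_0,u_1) \in \dot{H}^1\times L^2 (\Rm^d), &
 \end{array}\right. \qquad \hbox{(CP1)}
\]
where $\zeta=1$ (focusing) or $\zeta=-1$ (defocusing), and
\begin{equation} \label{basic}
 \phi \in C^1(\Rm^d; (0,1]),\qquad \lim_{|x| \rightarrow \infty} \phi (x) = 0.
\end{equation}
The conserved energy is
\[
 E_\phi (u, u_t) = \int_{\Rm^d} e\,dx,\qquad e=\frac12 |\nabla u|^2 + \frac12 u_t^2 - \frac{\zeta}{\ts} \phi |u|^{\ts}.
\]
We write $E_1$ for the energy with $\zeta=1$ and $\phi\equiv1$. That equation has the stationary solution
\[
 W(x)=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-\frac{d-2}{2}}.
\]

\subsection{Background}

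\paragraph{The defocusing equation with $\phi\equiv 1$} Global existence is due to Grillakis \cite{grillakis} and Shatah and Struwe \cite{ss}. The dilation identity on a light cone shows that the potential energy cannot concentrate at the tip, and Strichartz estimates then continue the solution. Bahouri and Shatah \cite{bs} used the same identity to prove that the potential energy decays as $t\to\infty$, which implies scattering \cite{bg}.

\paragraph{The focusing equation with $\phi\equiv1$} Here the potential energy enters the identity with the opposite sign. Kenig and Merle \cite{km} classified the solutions with energy below $E_1(W,0)$ by a different method, based on the profile decomposition of \cite{bg}, a critical element and a rigidity theorem. A later proof by Duyckaerts, Kenig and Merle \cite{dkm2} avoids the critical element but keeps the profile decomposition. Light cone estimates for the focusing equation were developed by Duyckaerts, Jia, Kenig and Merle \cite{djkm}, again in combination with profiles.

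\paragraph{Shen's work} Shen \cite{shen} treated (CP1) by the method of Kenig and Merle. His proof sorts the profiles by scale and position, controls the concentrating ones by the above theorems for constant coefficients, and builds a critical element by long-time perturbation theory. A Morawetz or virial identity then rules this element out. I know of no other proof of his results.

\subsection{Main Results}

We prove both main theorems of \cite{shen}, under their original hypotheses.

\begin{theorem}[Defocusing case] \label{thm defocusing}
Let $\zeta=-1$. Suppose that $\phi$ satisfies \eqref{basic} and
\begin{equation} \label{cond defocusing}
 \beta(x):=\phi(x)- \frac{d-2}{2(d-1)}\, x\cdot \nabla \phi(x) > 0 \qquad \hbox{on } \Rm^d.
\end{equation}
Then every solution of (CP1) is global and scatters in both time directions.
\end{theorem}

\begin{theorem}[Focusing case] \label{thm focusing}
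Let $\zeta=1$. Suppose that $\phi$ satisfies \eqref{basic} and
\begin{equation} \label{cond focusing}
 \ts (1 - \phi(x)) + x\cdot \nabla \phi(x) \geq 0\qquad \hbox{on } \Rm^d.
\end{equation}
Let $u$ be the maximal solution of (CP1), with $E_\phi (u_0,u_1) < E_1 (W,0)$.
\begin{itemize}
 \item[(i)] If $\|\nabla u_0\|_{L^2} < \|\nabla W\|_{L^2}$, then $u$ is global and scatters in both time directions.
 \item[(ii)] If $\|\nabla u_0\|_{L^2} > \|\nabla W\|_{L^2}$, then both endpoints of the lifespan of $u$ are finite.
\end{itemize}
\end{theorem}

\begin{remark}
We quote only the Strichartz estimates with the local theory they imply, finite speed of propagation for the linear equation, and the inequalities of Hardy and Sobolev. The results for $\phi\equiv1$ are consequences of the argument (Remark \ref{constant}). The compactness method also gives a bound on the scattering norm in terms of the energy. That bound is not part of the two theorems, and we do not pursue it.
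\end{remark}

\subsection{Idea of the Proof}

\paragraph{The dilation identity} Suppose for the moment that $\zeta=1$, $\phi\equiv1$, and that $u$ is supported in the cone $|x|\le t$. With $\Lambda=x\cdot\nabla+\frac{d-1}2$, put
\[
 N=\int \Big(|\nabla u|^2+u_t^2+\frac2t\,u_t\Lambda u\Big)dx,\qquad P=\int|u|^\ts dx,\qquad Q=\frac N2-\frac P\ts .
\]
The dilation identity reads $tQ'=-\frac12(N-P)$. We prove that $N\ge(1+c)P$ below the ground state, for some $c>0$. Then $Q$ controls $P$, and $tQ'\le-c'Q$. A bounded nonnegative function which satisfies this inequality up to $o(1)$ tends to zero, both at the tip of the cone and as $t\to\infty$. The first limit gives global existence and the second gives scattering.

\paragraph{The coefficient} A variable $\phi$ adds one term to the identity, which contains $x\cdot\nabla\phi$. This term is $O(t)$ at the tip. At infinity it suffices to control its time averages, and this is the only use of \eqref{cond defocusing} and \eqref{cond focusing}.

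\paragraph{Sources of the ideas} The scheme is that of \cite{ss,bs}. That a time average of the extra term is enough was observed for defocusing obstacle problems; see \cite{bss} and the discussion in \cite{ll}. Dodson and Murphy \cite{dm} replaced compactness by averaged virial estimates for Schr\"odinger equations. The multipliers in Section \ref{sec scattering} are those of \cite{shen}, one of them being a smoothed version of Morawetz's \cite{morawetz}. Corollary \ref{exterior}(ii) is a form of the regularity outside singular cones in \cite{dkm1}. The change of variables in Lemma \ref{stretch} is familiar from the study of Caffarelli--Kohn--Nirenberg inequalities; see for example \cite{dett}. The blow-up proof is Levine's concavity argument \cite{levine}, localized as in \cite{km,shen}. The ingredient that I have not seen before is Proposition \ref{coercivity}, together with its use in the dilation identity.

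\subsection{Structure of this Paper}

Section 2 collects standard tools. Section 3 proves the coercivity inequality. Section 4 applies it on light cones and obtains global existence and a scattering criterion. Section 5 verifies the criterion, and Section 6 treats blow-up.

\section{Preliminary Results}

Throughout Sections 2, 3, 4 and 6 we assume only that $\phi\in C^1(\Rm^d;[0,1])$. This class is invariant under translations.

\subsection{Notations}

We write $H=\dot H^1\times L^2(\Rm^d)$, $\vec u=(u,u_t)$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\Rm^d)}$. Integrals with no stated domain are taken in $x$ over $\Rm^d$. Fix a smooth $\chi:\Rm^d\to[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and let $\chi_R(x)=\chi(x/R)$. For a solution $u$ set
\[
 \mu(x,t)=|\nabla u|^2+u_t^2+\frac{u^2}{|x|^2}+|u|^\ts,\qquad \kappa(R,t)=\int_{R<|x|<2R}\mu(x,t)\,dx .
\]
The inequalities of Hardy and Sobolev give $\int\mu\lesssim\|\vec u\|_H^2+\|\vec u\|_H^\ts$. Conversely, if $|\psi|+|x||\nabla\psi|\lesssim1$, then $\|\psi\vec u\|_H^2\lesssim\int_{\operatorname{supp}\psi}\mu$. From Section 4 on, implicit constants may depend on $\phi$ and $u$, but not on times or radii.

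\subsection{Local Theory}

Let $q_0=p_c-\frac14>2$ and define $r_0$ by $\frac1{q_0}+\frac d{r_0}=\frac{d-2}2$. For a time interval $J$ put
\[
 Y(J)=L^{p_c}(J;L^{2p_c}(\Rm^d)),\qquad Z(J)=L^{q_0}(J;L^{r_0}(\Rm^d)).
\]

\begin{proposition}[Strichartz estimates, see \cite{gv}] \label{strichartz}
If $\partial_t^2w-\Delta w=h$ on $\Rm^d\times J$ and $t_0\in J$, then
\[
 \sup_{t\in J}\|\vec w(t)\|_H+\|w\|_{Y(J)}+\|w\|_{Z(J)}\le C(d)\big(\|\vec w(t_0)\|_H+\|h\|_{L^1(J;L^2)}\big).
\]
\end{proposition}

The usual contraction argument (see \cite{ls} or \cite[Section 2]{km}; a bounded coefficient changes nothing) gives the following. For data in $H$ there is a unique maximal solution on an interval $I=(-T_-,T_+)$, with $\vec u\in C(I;H)$ and $u\in Y(J)$ for compact $J\subset I$. Its energy is conserved. If $u\in Y([t_0,T_+))$ for some $t_0\in I$, then $T_+=\infty$ and $u$ \emph{scatters} forward in time, that is, $\|\vec u(t)-\vec u_L(t)\|_H\to0$ as $t\to\infty$ for some free wave $u_L$. The same holds backward in time.

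We need a localized form of Proposition \ref{strichartz}.

\begin{lemma} \label{local}
Let $u$ be a solution on an interval $J\ni t_0$. Let $U\subset\Rm^d$ be open, and put $U_t=\{x:\overline B(x,|t-t_0|)\subset U\}$. Suppose that $\vec u(t_0)$ agrees on $U$ with a pair of $H$ norm at most $A$.
\begin{itemize}
\item[(a)] If $A\le A_0(d)$, then $\int_{U_t}\mu(x,t)\,dx\le C(d)A^2$ for all $t\in J$.
\item[(b)] For every $A$ there is $\eta(A)>0$ such that
\[
 \sup_{t\in J}\int_{U_t}\phi|u|^\ts dx\le\eta(A)\quad\Longrightarrow\quad \int_J\|u(t)\|_{L^{2p_c}(U_t)}^{p_c}\,dt\le C(d) A^{p_c}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $w$ solve $\partial_t^2w-\Delta w=h:=\mathbf 1_{U_t}\zeta\phi|u|^{p_c-1}u$, with the given pair as data at $t_0$. Linear finite speed of propagation gives $\vec w(t)=\vec u(t)$ on $U_t$. For a compact interval $J'$ with $t_0\in J'\subset J$, let $n=\|w\|_{Y(J')}+\|w\|_{Z(J')}$. This number is finite, depends continuously on $J'$, and vanishes for $J'=\{t_0\}$. We have $\|h\|_{L^1(J';L^2)}\le n^{p_c}$. Also, since $\frac12=\frac1{4\cdot\ts}+\frac{q_0}{r_0}$ and $0\le\phi\le1$, H\"older's inequality gives
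\[
 \|h\|_{L^1(J';L^2)}\le\Big(\sup_{t\in J}\int_{U_t}\phi|u|^\ts dx\Big)^{\frac1{4\cdot\ts}}\,n^{q_0}.
\]
Insert the first bound in case (a), and the second in case (b), into Proposition \ref{strichartz}. As $p_c,q_0>1$, a continuity argument yields $\sup_{J'}\|\vec w\|_H+n\le2C(d)A$ for every $J'$. Both claims follow.
\end{proof}

\begin{corollary}[Exterior estimates] \label{exterior}
Let $u$ be a solution with lifespan $I\ni t_0$.
\begin{itemize}
\item[(i)] $\displaystyle\lim_{R\to\infty}\ \sup_{t\in I}\int_{|x|>R+|t-t_0|}\mu(x,t)\,dx=0$.
\item[(ii)] Suppose that $(0,t_0]\subset I$ and that $\vec u$ is bounded in $H$ on $(0,t_0]$. Then for each $\eta>0$ there is $\rho>0$ such that $\int_{t<|x|<\rho-t}\mu(x,t)\,dx\le\eta$ for all $t\in(0,t_0]$.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), use Lemma \ref{local}(a) with $U=\{|x|>R\}$ and the pair $(1-\chi_{R/2})\vec u(t_0)$.

For (ii), choose $t_n\downarrow0$ so that $\mu(x,t_n)\,dx$ converges vaguely to a finite measure $\nu$. Given a small $\eta'>0$, choose $\rho$ with $\nu(\{0<|x|\le2\rho\})<\eta'$. Let $0<\sigma<\rho$. For large $n$ we have $\int_{\sigma/2\le|x|\le2\rho}\mu(x,t_n)\,dx<\eta'$. Apply Lemma \ref{local}(a) at time $t_n$, with $U=\{\sigma<|x|<\rho\}$ and the pair $(\chi_\rho-\chi_{\sigma/2})\vec u(t_n)$. It gives
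\[
 \int_{\sigma+t<|x|<\rho-t}\mu(x,t)\,dx\le C(d)\eta',\qquad t_n\le t\le t_0 .
\]
Let $n\to\infty$ and then $\sigma\to0$.
\end{proof}

\subsection{The Ground State and Energy Trapping}

Put $K=\|\nabla W\|_2^2=\|W\|_\ts^\ts$, so that $E_1(W,0)=K/d$. The sharp Sobolev inequality of Aubin and Talenti \cite{aubin,talenti} is
\begin{equation}\label{sobolev}
 K^{2/d}\|f\|_\ts^2\le\|\nabla f\|_2^2,\qquad f\in\dot H^1(\Rm^d).
\end{equation}
Equivalently, $\|f\|_\ts^\ts\le\big(\|f\|_\ts^\ts/K\big)^{2/d}\|\nabla f\|_2^2$.

\begin{lemma}[Energy trapping, as in \cite{km,shen}] \label{trapping}
Let $\zeta=1$ and $E_\phi(u_0,u_1)\le(1-\delta)K/d$, where $0<\delta<1$. Then $\|\nabla u(t)\|_2^2-K$ never vanishes, so it has a constant sign. If the sign is negative, then $\|\vec u(t)\|_H^2$ and $\|u(t)\|_\ts^\ts$ are at most $(1-\delta)K$, and
\begin{equation}\label{subsobolev}
 \|f\|_\ts^\ts\le(1-\delta)^{2/d}\|\nabla f\|_2^2\qquad\hbox{whenever } f\in\dot H^1,\ |f|\le|u(t)|.
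\end{equation}
\end{lemma}
\begin{proof}
If $\|\nabla u(t)\|_2^2\le K$, then \eqref{sobolev} gives $\|u(t)\|_\ts^\ts\le\|\nabla u(t)\|_2^2$. Since $\phi\le1$, it follows that $\frac1d\|\vec u(t)\|_H^2\le E_\phi\le(1-\delta)K/d$. This excludes $\|\nabla u(t)\|_2^2=K$ and proves the two bounds. The second form of \eqref{sobolev} then gives \eqref{subsobolev}.
\end{proof}

\begin{definition}
A solution is \emph{trapped} if $\zeta=-1$, or if $\zeta=1$, $E_\phi(u_0,u_1)<K/d$ and $\|\nabla u_0\|_2^2<K$. In the latter case we fix $\delta$ as in Lemma \ref{trapping}.
\end{definition}

A trapped solution is bounded in $H$, so $\sup_t\int\mu<\infty$. It stays trapped under time reversal, time translation, and space translation of both $u$ and $\phi$.

\subsection{Multiplier Identities}

\begin{lemma}
Let the vector field $X(x,t)$ and the function $m(x,t)$ be smooth, and compactly supported in $x$ locally uniformly in $t$. Then every solution satisfies
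\begin{align}
 \frac d{dt}\int me&=\int \big(m_te-u_t\nabla m\cdot\nabla u\big), \label{energy id}\\
 \frac d{dt}\int u_t(X\cdot\nabla u+mu)&=\int \Big[u_t(X_t\cdot\nabla u+m_tu)+\Big(m-\frac{\dv X}2\Big)(u_t^2-|\nabla u|^2)\Big]\nonumber\\
 &\quad+\int\Big[\frac12u^2\Delta m-\sum_{i,j}\partial_iX_j\,\partial_iu\,\partial_ju\Big]\nonumber\\
 &\quad+\zeta\int\Big[\Big(m-\frac{\dv X}\ts\Big)\phi-\frac{X\cdot\nabla\phi}\ts\Big]|u|^\ts. \label{multiplier}
\end{align}
\end{lemma}
\begin{proof}
For a smooth solution of $\partial_t^2u-\Delta u=h$, integration by parts gives the quadratic terms, together with $\int hmu_t$ and $\int h(X\cdot\nabla u+mu)$ respectively. Integrated in time, these identities extend by density to data in $H$ and $h\in L^1L^2$. Now take $h=\zeta\phi|u|^{p_c-1}u$. On compact time intervals $\nabla_{x,t}|u|^\ts=\ts|u|^{p_c-1}u\nabla_{x,t}u$ belongs to $L^1_{x,t}$, so one more integration by parts gives the remaining terms.
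\end{proof}

Let $R$ be a constant, or let $R=2t$. For a fixed real $k$, the choice $X=\chi_Rx$, $m=k\chi_R$ in \eqref{multiplier} gives
\begin{align}
 \frac d{dt}\int\chi_Ru_t(x\cdot\nabla u+ku)&=\int\chi_R\Big[\Big(k-\frac d2\Big)(u_t^2-|\nabla u|^2)-|\nabla u|^2\Big]\nonumber\\
 &\quad+\zeta\int\chi_R\Big[\Big(k-\frac{d-2}2\Big)\phi-\frac{x\cdot\nabla\phi}\ts\Big]|u|^\ts+O(\kappa(R,t)). \label{virial}
\end{align}
The error collects the terms in which $\chi_R$ is differentiated. None of them contains $\nabla\phi$.

\section{A Coercivity Inequality}

For $f\in\dot H^1(\Rm^d)$ and $r=|x|$, define $Df=\partial_rf+\frac{d-2}{2r}f$.

\begin{lemma} \label{stretch}
For $f\in\dot H^1$ and $0\le\eps<1$,
\[
 \|\nabla f\|_2^2-\eps^2\|Df\|_2^2\ge(1-\eps^2)^{1/d}K^{2/d}\|f\|_\ts^2 .
\]
In particular $\|Df\|_2\le\|\nabla f\|_2$.
\end{lemma}
\begin{proof}
By density and Hardy's inequality we may take $f\in C_c^\infty(\Rm^d\setminus\{0\})$. Write $f(r\omega)=r^{-\frac{d-2}2}v(\log r,\omega)$, where $v=v(s,\omega)$ is defined on the cylinder $\Rm\times\mathbb S^{d-1}$. Then $\|f\|_\ts=\|v\|_{L^\ts}$, and
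\[
 \|Df\|_2^2=\iint v_s^2\,ds\,d\omega,\qquad \|\nabla f\|_2^2-\|Df\|_2^2=\iint\Big(|\nabla_\omega v|^2+\frac{(d-2)^2}4v^2\Big)ds\,d\omega .
\]
For $\lambda>0$, apply \eqref{sobolev} to the function that corresponds to $v(\lambda s,\omega)$:
\[
 K^{2/d}\lambda^{-2/\ts}\|f\|_\ts^2\le\lambda\|Df\|_2^2+\lambda^{-1}\big(\|\nabla f\|_2^2-\|Df\|_2^2\big).
\]
Multiply by $\lambda$, note that $1-2/\ts=2/d$, and take $\lambda^2=1-\eps^2$.
\end{proof}

\begin{proposition} \label{coercivity}
Let $(f,g)\in H$ satisfy $\|f\|_\ts^\ts<K$ and $E_1(f,g)\le(1-\delta)K/d$, where $\delta>0$. Then
\[
 \|\nabla f\|_2^2+\|g\|_2^2-2\|g\|_2\|Df\|_2\ge\Big(1+\frac{2\delta}d\Big)\|f\|_\ts^\ts .
\]
\end{proposition}
\begin{proof}
Call the left side $N$, and put $M=\|(f,g)\|_H^2$ and $P=\|f\|_\ts^\ts$. We may assume $f\ne0$. Define $\eps\in(0,1)$ by $P=(1-\eps)K$. Then $K^{2/d}\|f\|_\ts^2=(1-\eps)^{-2/d}P$. Completing the square in $\|g\|_2$ and using Lemma \ref{stretch} with this $\eps$, we get
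\begin{align*}
 (1-\eps)M+\eps N&=M-2\eps\|g\|_2\|Df\|_2\ \ge\ \|\nabla f\|_2^2-\eps^2\|Df\|_2^2\\
 &\ge\Big(\frac{1+\eps}{1-\eps}\Big)^{1/d}P\ \ge\ \Big(1+\frac{2\eps}d\Big)P .
\end{align*}
The last step uses $\log\frac{1+\eps}{1-\eps}\ge2\eps$. On the other hand $M=2E_1(f,g)+\frac{d-2}dP$, so
\[
 (1-\eps)M\le\Big(\frac2d(1-\delta)+\frac{d-2}d(1-\eps)\Big)P=\Big(1-\frac{2\delta}d-\frac{d-2}d\eps\Big)P .
\]
Subtraction gives $\eps N\ge(\eps+2\delta/d)P$. Divide by $\eps<1$.
\end{proof}

\section{Decay in Light Cones}

\subsection{The Potential Energy}

For $t>0$ define
\[
 \Gamma(t)=-\frac\zeta\ts\int\chi_{2t}\,(x\cdot\nabla\phi)|u(x,t)|^\ts dx,\qquad \Gamma_+=\max\{\Gamma,0\}.
\]

\begin{proposition} \label{cone}
Let $t_*\in\{0,\infty\}$, and let $u$ be a trapped solution defined for all $t>0$ near $t_*$. Assume that
\begin{equation}\label{average}
 \lim_{T\to t_*}\frac1T\int_T^{2T}\Gamma_+(t)\,dt=0 .
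\end{equation}
Then $P(t):=\int\chi_{2t}\,\phi|u(x,t)|^\ts dx\to0$ as $t\to t_*$.
\end{proposition}
\begin{proof}
All limits are taken as $t\to t_*$. Corollary \ref{exterior} shows that
\begin{equation}\label{outside}
 \int_{(1+\eps)t<|x|<4t}\mu(x,t)\,dx=o(1)\qquad\hbox{for every }\eps>0 .
\end{equation}
In particular $\kappa(2t,t)=o(1)$. With $\Lambda=x\cdot\nabla+\frac{d-1}2$, define the bounded functions
\[
 N(t)=\int\chi_{2t}\Big(|\nabla u|^2+u_t^2+\frac2t\,u_t\Lambda u\Big),\qquad
 Q(t)=\frac N2-\frac\zeta\ts P=\int\chi_{2t}\,e+\frac1t\int\chi_{2t}\,u_t\Lambda u .
\]
By \eqref{energy id} we have $t\frac d{dt}\int\chi_{2t}\,e=O(\kappa(2t,t))$. Together with \eqref{virial} for $k=\frac{d-1}2$, this gives the dilation identity
\begin{equation}\label{dilation}
 tQ'(t)=-\frac12(N-\zeta P)+\Gamma(t)+o(1).
\end{equation}

\emph{Step 1: a lower bound for $N$.} Let $(f,g)=\chi_{2t}\vec u(t)$. We have $\Lambda f=rDf+\frac12f$, and $\int f\,rDf=-\int f^2$ by integration by parts. Hence
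\[
 \|\Lambda f\|_2^2=\|rDf\|_2^2-\frac34\|f\|_2^2\le\|rDf\|_2^2 .
\]
Split the last integral at $r=(1+\eps)t$ and use \eqref{outside}. As $\eps$ is arbitrary, we find $t^{-1}\|\Lambda f\|_2\le\|Df\|_2+o(1)$. Therefore
\begin{equation}\label{N lower}
 N=\|(f,g)\|_H^2+\frac2t\int g\Lambda f+o(1)\ge\|(f,g)\|_H^2-2\|g\|_2\|Df\|_2-o(1).
\end{equation}

\emph{Step 2: coercivity.} We claim that for some $c\in(0,1]$,
\begin{equation}\label{claim}
 \frac12(N-\zeta P)\ge cQ-o(1),\qquad Q\ge cP-o(1).
\end{equation}
If $\zeta=-1$, then $\frac12(N+P)\ge Q$. Also $N\ge-o(1)$, by \eqref{N lower} and $\|Df\|_2\le\|\nabla f\|_2$. So \eqref{claim} holds.

Let $\zeta=1$. Since $\kappa(2t,t)=o(1)$ and $\phi\le1$,
\[
 E_1(f,g)+E_1\big((1-\chi_{2t})\vec u\big)=E_1(\vec u)+o(1)\le(1-\delta)K/d+o(1).
\]
The second term on the left is nonnegative by \eqref{subsobolev}. Thus $E_1(f,g)\le(1-\delta/2)K/d$ for $t$ near $t_*$. Moreover $P-o(1)\le\|f\|_\ts^\ts<K$. Proposition \ref{coercivity} and \eqref{N lower} now give
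\[
 N\ge(1+\delta/d)P-o(1).
\]
Consequently $N-P\ge\frac\delta{d+\delta}N-o(1)$ and $Q\ge P/d-o(1)$. Since $N\ge2Q$, this proves \eqref{claim}.

\emph{Step 3: conclusion.} By \eqref{dilation} and \eqref{claim}, $(t^cQ)'\le t^{c-1}(\Gamma_++o(1))$. Integrating over $[T,2T]$ and using \eqref{average}, we obtain
\[
 Q(2T)\le2^{-c}Q(T)+o(1).
\]
The finite number $L=\limsup_{t\to t_*}Q(t)$ thus satisfies $L\le2^{-c}L$, so $L\le0$. By \eqref{claim}, $P\to0$.
\end{proof}

\subsection{Global Existence and a Scattering Criterion}

\begin{proposition} \label{global}
Every trapped solution is global. If it satisfies \eqref{average} with $t_*=\infty$, then it scatters forward in time.
\end{proposition}
\begin{proof}
Let $A=\sup_t\|\vec u(t)\|_H$, and let $\eta=\eta(A)$ be as in Lemma \ref{local}(b). In each use of that lemma, the pair is the Cauchy data of $u$ at the base time.

Suppose that $u$ is not global. After reversing and translating time, its lifespan has left endpoint $0$. Fix $t_0$ in the lifespan. Call a set $V\subset\Rm^d$ \emph{regular} if $u\in L^{p_c}((0,t_0];L^{2p_c}(V))$. By Corollary \ref{exterior}(i) and Lemma \ref{local}(b) with $U=\{|x|>R\}$, the set $\{|x|>R+t_0\}$ is regular for large $R$.

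Next consider any point of $\Rm^d$, and translate it to the origin. As $\nabla\phi$ is locally bounded, $\Gamma(t)=O(t)$ for $t\to0$. Proposition \ref{cone} gives $\int_{|x|<2t}\phi|u|^\ts\to0$. Combined with Corollary \ref{exterior}(ii), this yields $\rho>0$ and $0<\tau<\min\{t_0,\rho/4\}$ such that
\[
 \int_{|x|<\rho/2}\phi|u(x,t)|^\ts dx\le\eta,\qquad 0<t\le\tau .
\]
Apply Lemma \ref{local}(b) on $(0,\tau]$, with base time $\tau$ and $U=B(0,\rho/2)$. It shows that $B(0,\rho/4)$ is regular. So every point has a regular neighbourhood, and finitely many regular sets cover $\Rm^d$. Then $u\in Y((0,t_0])$, which contradicts the maximality of the lifespan.

Finally, assume \eqref{average} with $t_*=\infty$. Proposition \ref{cone} and Corollary \ref{exterior}(i) give $\int\phi|u(t)|^\ts\to0$ as $t\to\infty$. By Lemma \ref{local}(b) with $U=\Rm^d$, we have $u\in Y([T,\infty))$ for large $T$. Hence $u$ scatters.
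\end{proof}

\begin{remark} \label{constant}
If $\phi\equiv1$, then $\Gamma\equiv0$. So Proposition \ref{global} contains global existence and scattering for the defocusing equation \cite{ss,bs,bg}, and for the focusing equation below the ground state \cite{km}.
\end{remark}

\section{Scattering} \label{sec scattering}

We now assume \eqref{basic} and write $\phi^*(R)=\sup_{|x|\ge R}\phi$, so that $\phi^*(R)\to0$ as $R\to\infty$. The solutions in Theorem \ref{thm defocusing} and Theorem \ref{thm focusing}(i) are trapped, hence global. By Proposition \ref{global} and time reversal, it remains only to verify \eqref{average} with $t_*=\infty$.

\subsection{The Defocusing Case}

The function $a=(1+|x|^2)^{1/2}$ is convex and satisfies
\[
 \nabla a=\frac xa,\qquad \Delta a=\frac{d-1}a+\frac1{a^3},\qquad
 -\Delta^2a=\frac{(d-1)(d-3)}{a^3}+\frac{6(d-3)}{a^5}+\frac{15}{a^7}>0 .
\]
Take $X=\chi_R\nabla a$ and $m=\frac12\chi_R\Delta a$ in \eqref{multiplier}, with $R\ge1$. The terms in which $\chi_R$ is differentiated are $O(1/R)$, and the other quadratic terms are nonpositive. Hence
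\begin{align*}
 \frac d{dt}\int u_t(X\cdot\nabla u+mu)&\le-\int\chi_R\Big(\frac{\phi\,\Delta a}d-\frac{x\cdot\nabla\phi}{\ts a}\Big)|u|^\ts+\frac CR\\
 &\le-\frac{d-1}d\int\chi_R\frac\beta a|u|^\ts+\frac CR .
\end{align*}
The integral on the left is bounded uniformly in $t$ and $R$. Integrate over $[0,T]$, let $R\to\infty$, and then let $T\to\infty$. Since $\beta/a$ is continuous and positive, we obtain
\[
 \int_0^\infty\!\!\int_{|x|<\rho}|u|^\ts dx\,dt<\infty\qquad\hbox{for every }\rho>0 .
\]
By \eqref{cond defocusing}, $\Gamma_+\le\int\phi|u|^\ts\le\int_{|x|<\rho}|u|^\ts+C\phi^*(\rho)$. So the upper limit in \eqref{average} is at most $C\phi^*(\rho)$ for every $\rho$. This proves Theorem \ref{thm defocusing}. \qed

\subsection{The Focusing Case}

Condition \eqref{cond focusing} says that $\phi-\frac1\ts x\cdot\nabla\phi\le1$. We use it for $|x|\ll T$, and we use the smallness of $\phi$ elsewhere.

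\paragraph{The inner region} For constant $R$ let $G_R(t)=\int\chi_Ru_t(x\cdot\nabla u+\frac d2u)$, so that $|G_R|\lesssim R$. Use \eqref{virial} with $k=d/2$, and then \eqref{subsobolev} with $f=\chi_Ru$. For some $c>0$ we get
\[
 G_R'\le-\int\chi_R\big(|\nabla u|^2-|u|^\ts\big)+C\kappa(R,t)\le-c\int_{|x|<R}|u|^\ts+C'\kappa(R,t).
\]
Integrate over $[T,2T]$ and sum over $R=2^{-j}T$, $j=1,\dots,n$. These radii add up to at most $T$, and the annuli in $\kappa$ are disjoint. Therefore
\begin{equation}\label{inner}
 \frac1T\int_T^{2T}\!\!\int_{|x|<2^{-n}T}|u|^\ts dx\,dt\le\frac Cn,
\end{equation}
with $C$ independent of $n$ and $T$.

\paragraph{The outer region} Fix $n$ and put $R=2^{-n-1}T$. Divide $[T,2T]$ into $2^{n+2}$ intervals of length $R/2$. For large $T$, Lemma \ref{local}(b) applies on each of them with $U=\{|x|>R/2\}$, because $\int_U\phi|u|^\ts\le C\phi^*(R/2)$. Thus
\begin{equation}\label{outer}
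 \int_T^{2T}\|u(t)\|_{L^{2p_c}(|x|>R)}^{p_c}\,dt\le C2^n .
\end{equation}

\paragraph{The average of $\Gamma_+$} For $t\in[T,2T]$ write $\chi_{2t}=\chi_R+\psi$. The function $\psi$ is supported in $R\le|x|\le8T$, and $|\psi|+|x||\nabla\psi|\lesssim1$. In the part of $\Gamma$ containing $\chi_R$ we use $-\frac1\ts x\cdot\nabla\phi\le1$. In the other part we integrate by parts. For almost every $t$,
\begin{align*}
 \Gamma(t)&\le\int_{|x|<2R}|u|^\ts+\frac1\ts\int\phi\,\dv(\psi x)|u|^\ts+\int\phi\,\psi\,|u|^{p_c-1}u\;x\cdot\nabla u\\
 &\le\int_{|x|<2R}|u|^\ts+C\phi^*(R)\Big(1+T\|u(t)\|_{L^{2p_c}(|x|>R)}^{p_c}\Big).
\end{align*}
The last line is nonnegative, so it bounds $\Gamma_+$ as well. By \eqref{inner} and \eqref{outer}, for large $T$,
\[
 \frac1T\int_T^{2T}\Gamma_+(t)\,dt\le\frac Cn+C2^n\phi^*(2^{-n-1}T).
\]
Letting $T\to\infty$ and then $n\to\infty$ gives \eqref{average}. This proves Theorem \ref{thm focusing}(i). \qed

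\section{Finite Time Blow-up}

Let $u$ be as in Theorem \ref{thm focusing}(ii), and put $\sigma=\ts(K/d-E_\phi(u_0,u_1))>0$. By Lemma \ref{trapping}, $\|\nabla u(t)\|_2^2>K$ for all $t$. By time reversal it suffices to rule out $T_+=\infty$. Assume that $T_+=\infty$, and consider
\[
 y(t)=\int\chi_Ru(x,t)^2dx,\qquad 0\le t\le R/2 .
\]
All limits below are taken as $R\to\infty$, uniformly in $t$.

The Cauchy--Schwarz inequality gives $(y')^2\le4y\|u_t\|_2^2$. Since $u_0/|x|\in L^2$, dominated convergence gives $y(0)=o(R^2)$, and hence $y'(0)=o(R)$. By Corollary \ref{exterior}(i), $\int_{|x|>R}\mu=o(1)$ on $[0,R/2]$. Now use \eqref{multiplier} with $X=0$ and $m=\chi_R$, energy conservation, and $\ts-2=2\cdot\ts/d$. For large $R$,
\begin{align*}
 y''&=2\int\big(u_t^2-|\nabla u|^2+\phi|u|^\ts\big)+o(1)\\
 &=(\ts+2)\|u_t\|_2^2+2\cdot\ts\Big(\frac1d\|\nabla u\|_2^2-E_\phi\Big)+o(1)\ \ge\ \frac{16}3\|u_t\|_2^2+\sigma .
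\end{align*}
In particular $y''\ge\sigma$ and $yy''\ge\frac43(y')^2$.

At $t_1=R/10$ we have $y'(t_1)\ge\sigma R/10-o(R)>0$. Convexity gives $y(t_1)\le y(0)+t_1y'(t_1)$, so $y(t_1)/y'(t_1)\le R/10+o(R)$. On $[t_1,R/2]$ we have $y'>0$ and
\[
 \Big(\frac y{y'}\Big)'=1-\frac{yy''}{(y')^2}\le-\frac13 .
\]
It follows that
\[
 0\le\frac{y(R/2)}{y'(R/2)}\le\frac R{10}-\frac13\cdot\frac{2R}5+o(R)=-\frac R{30}+o(R),
\]
which is false for large $R$. This completes the proof of Theorem \ref{thm focusing}. \qed

\end{document}
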